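\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Inverse coefficient problem}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Inverse coefficient problems by a sideways energy estimate]
{Inverse coefficient problems for a transport equation by a sideways
energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $\pa_tu+(H(x)\cdot\nabla u)+p(x)u=0$ in a bounded domain,
Cannarsa, Floridia, G\"olgeleyen and Yamamoto proved that initial values and
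data on a piece of the boundary determine $H$, or $p$, with H\"older stability
near a point where $H$ is directed outward. We give a short self-contained
proof of their theorems, and it yields Lipschitz stability. The proof consists
of one pointwise inequality for a time integral of the squared solution,
followed by the divergence theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\Om$ is a smooth bounded domain in $\R^n$ with outward unit
normal $\nu$, $\Gamma$ is a relatively open part of $\pa\Om$, and $T>0$. For a
vector field $H=(h_1,\dots,h_n)\in(C^1(\ol\Om))^n$, a bounded function $p$ and
$a\in C^1(\ol\Om)$, we study the transport equation
\begin{equation}\label{eq}
Pu:=\pa_tu+(H(x)\cdot\nabla u)+p(x)u=0\quad\text{in }\Om\times(0,T)
\end{equation}
under the initial condition
\begin{equation}\label{init}
u(x,0)=a(x),\quad x\in\Om .
\end{equation}
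As in \cite{CFGY}, all solutions are assumed to satisfy
$u,\pa_tu\in C^1(\ol\Om\times[0,T])$. No boundary condition is imposed, so
solutions are not unique. When $p\in C(\ol\Om)$ is fixed, $u(H,a)$ stands for
any one of them.

\begin{problem}
Given $p$ and initial values $a_1,\dots,a_n$, recover $H$ near a point
$x_0\in\Gamma$ from the values of $u(H,a_1),\dots,u(H,a_n)$ on
$\Gamma\times(0,T)$.
\end{problem}

Physically, one wants to find a steady flow by watching $n$ tracers leave
through $\Gamma$. We fix $x_0\in\Gamma$ and $\delta_0,M>0$, and admit the
fields in
\begin{equation}\label{adm}
\HH=\{H\in(C^1(\ol\Om))^n;\ \|H\|_{(C^1(\ol\Om))^n}\le M,\
(H(x_0)\cdot\nu(x_0))>\delta_0\}.
\end{equation}
For definiteness, the norm is the largest of the suprema of $|H|$ and of the
$|\pa_ih_j|$. Hence $|H|\le M$ and $|\dv H|\le nM$.

\begin{theorem}[local stability for the vector field]\label{thmH}
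There is a subdomain $D\subset\Om$ with $x_0\in\pa D\cap\pa\Om\subset\Gamma$,
depending only on $\Om,\Gamma,T$ and $\HH$, with the following property.
Suppose that
\begin{equation}\label{det}
\det(\nabla a_1(x),\dots,\nabla a_n(x))\ne0,\quad x\in\ol\Om ,
\end{equation}
and let $M_0>0$. Then there is $C>0$ such that
\begin{equation}\label{lip}
\|H_1-H_2\|_{L^2(D)}\le C\sum_{k=1}^n
\|\pa_tu(H_1,a_k)-\pa_tu(H_2,a_k)\|_{L^2(\Gamma\times(0,T))}
\end{equation}
whenever $H_1,H_2\in\HH$ and
\begin{equation}\label{apriori}
\|\pa_t\nabla u(H_2,a_k)\|_{L^2(0,T;L^\infty(\Om))}\le M_0,
\quad k=1,\dots,n .
\end{equation}
Apart from the fixed functions $p,a_1,\dots,a_n$, the constant $C$ depends
only on $n,T,M$ and $M_0$.
\end{theorem}

This contains the main theorem of Cannarsa, Floridia, G\"olgeleyen and
Yamamoto \cite[Theorem 1]{CFGY}. Indeed, if $d_k$ is the $k$th norm on the
right of \eqref{lip}, their bound is $C\sum_k(d_k^\theta+d_k)$ for some
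$\theta\in(0,1)$, and \eqref{lip} implies it for every $\theta$. They also
assume that $|H|>\delta_0$ in $\Om$ and that \eqref{apriori} holds for $H_1$
as well. We need neither assumption.

The norms in \eqref{apriori} are always finite and $D$ does not depend on
$M_0$, so uniqueness follows.

\begin{corollary}[local uniqueness]
Assume \eqref{det} and let $H_1,H_2\in\HH$. If $u(H_1,a_k)=u(H_2,a_k)$ on
$\Gamma\times(0,T)$ for every $k$, then $H_1=H_2$ in $D$.
\end{corollary}

For the second problem, $H\in\HH$ is known and $p\in L^\infty(\Om)$ is sought.
We then write $u(p,a)$ for a solution of \eqref{eq}--\eqref{init}, the equation
being understood almost everywhere. The next result contains
\cite[Theorem 2]{CFGY}.

\begin{theorem}[local stability for the zeroth-order coefficient]\label{thmp}
Let $D$ be the domain of Theorem \ref{thmH}, let $a$ have no zero in $\ol\Om$,
and let $M_0>0$. Then there is $C>0$, depending only on $n,T,M,M_0$ and
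$\min_{\ol\Om}|a|$, such that
\[
\|p_1-p_2\|_{L^2(D)}\le
C\|\pa_tu(p_1,a)-\pa_tu(p_2,a)\|_{L^2(\Gamma\times(0,T))}
\]
whenever $\|p_j\|_{L^\infty(\Om)}\le M$ for $j=1,2$ and
$\|\pa_tu(p_2,a)\|_{L^2(0,T;L^\infty(D))}\le M_0$.
\end{theorem}

\begin{example}
The exponent $1$ in \eqref{lip} cannot be raised. Take $p=0$, $a_k(x)=x_k$ and
the constant fields $H_j=\lambda_j\nu(x_0)$ with $\delta_0<\lambda_j<M$. For
constant $H$ we may take $u(H,a_k)=x_k-h_kt$. Then \eqref{apriori} holds, and
each side of \eqref{lip} is a fixed positive multiple of
$|\lambda_1-\lambda_2|$.
\end{example}

The $L^2$-theory of these problems has been built on Carleman estimates,
following Bukhgeim and Klibanov \cite{BK} and Imanuvilov and Yamamoto
\cite{IY}. For stability in all of $\Om$, see G\"olgeleyen and Yamamoto
\cite{GY}, Floridia and Takase \cite{FT1}, and Cannarsa, Floridia and Yamamoto
\cite{CFY}. The Lipschitz estimates of \cite{GY,FT1} use information on the
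inflow boundary. Without such information, the estimates in \cite{GY},
\cite{CFGY} and the later local study by Floridia and Takase \cite{FT2} are of
H\"older type.

The proof in \cite{CFGY} establishes a Carleman estimate on $D\times(0,T)$
with a weight made from the unknown field. It also estimates the normals of
$D$, to show that every admissible field enters $D$ through the unobserved
part of its boundary. It then cuts the solution off near $t=T$, separates the
values of the weight near $t=0$ from those near $t=T$, and balances the
cut-off error against the data by optimizing the Carleman parameter. The
proof in \cite{FT2} likewise uses a Carleman estimate, a cut-off and an
optimization. Huang, Imanuvilov and Yamamoto \cite{HIY} simplified arguments
of this kind by removing the cut-off; see \cite{FTY} for first-order systems.
Applied to our problem, their device still leaves a term at $t=T$, and with it
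the separation and the optimization.

We use instead the function
\[
E(x)=\int_0^{\tau(x)}|w(x,t)|^2\,dt ,
\]
where $w$ is the time derivative of the difference of two solutions, and
$\tau$ vanishes on the unobserved part of $\pa D$ and increases along $H$ at
least at unit rate. Up to a multiple of $E$, the derivative of $E$ along $H$
controls the difference of the coefficients at each point. This shortens the
proof in three ways.
\begin{itemize}
\item A pointwise inequality with one explicit integrating factor replaces the
Carleman estimate.
\item No error term arises at $t=T$. There is therefore no cut-off, no
separation of weights and no optimization, which is also why the estimate is
Lipschitz.
\item A single explicit function $\tau$ gives the domain and the weight for
all $H\in\HH$. Since $E=0$ on the unobserved boundary, no normals have to be
estimated there.
\end{itemize}

The ingredients have known sources. Differentiating in $t$, so that the
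unknown appears both in the right-hand side and in the initial value, belongs
to the method of \cite{BK,IY}. Functions increasing along $H$ are the weights
of \cite{GY}, and regions of the form $\{0<t<\tau(x)\}$ carry the cut-off
functions of \cite{FT2}. A lens-shaped $D$ is used in \cite{CFGY}; ours is the
parabolic lens familiar from Holmgren's theorem. Finally, $E$ is a first-order
analogue of the sideways energy for wave equations, which was applied to
inverse problems by Symes \cite{Sy} and by Rakesh and Sacks \cite{RS}. Our
contribution is the observation that this energy suffices for Theorems
\ref{thmH} and \ref{thmp}. The proofs use no result from the papers just
cited.

Section 2 constructs $D$ and $\tau$ and proves the energy estimate. Theorem
\ref{thmH} is deduced in Section 3 and Theorem \ref{thmp} in Section 4.
Section 5 records two by-products.

\section{A key lemma and the key energy estimate}

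\begin{lemma}\label{lens}
There are a Lipschitz domain $D\subset\Om$ with
$x_0\in\gamma:=\pa D\cap\pa\Om\subset\Gamma$ and a function
$\tau\in C^1(\ol D)$ such that $\tau=0$ on $\pa D\setminus\gamma$ and
\begin{equation}\label{tau}
0\le\tau\le T,\qquad (H\cdot\nabla\tau)\ge1\qquad
\text{on $\ol D$, for all $H\in\HH$}.
\end{equation}
\end{lemma}

\begin{proof}[Proof]
Choose Cartesian coordinates $x=(x',x_n)$ in which $x_0=0$ and
$\nu(0)=(0,\dots,0,1)$. Near $0$ the domain $\Om$ is given by $x_n<\ell(x')$,
where $\ell$ is smooth and vanishes at $0$ together with its gradient. For
small $\ep>0$, put
\begin{gather*}
D=\{x;\ |x'|<\ep,\ \ |x'|^2-\ep^2<x_n-\ell(x')<0\},\\
\tau(x)=\frac{2}{\delta_0}\bigl(x_n-\ell(x')+\ep^2-|x'|^2\bigr).
\end{gather*}
The diffeomorphism $x\mapsto(x',x_n-\ell(x'))$ takes $D$ onto a convex set, so
$D$ is a connected Lipschitz domain. Its closed upper face is $\gamma$, and
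$\tau$ vanishes on its lower face. Moreover $0\le\tau\le2\ep^2/\delta_0$ on
$\ol D$, and $\ol D$ shrinks to $\{0\}$ as $\ep\to0$. Hence
$\gamma\subset\Gamma$ and $\tau\le T$ for small $\ep$.

The gradient $\nabla\tau$ does not depend on $\ep$, and
\[
(H(0)\cdot\nabla\tau(0))=\frac{2}{\delta_0}(H(0)\cdot\nu(0))>2,
\quad H\in\HH .
\]
By the $C^1$ bound in \eqref{adm}, the functions $(H\cdot\nabla\tau)$ with
$H\in\HH$ are equicontinuous at $0$. So for small $\ep$ they are all at least
$1$ on $\ol D$.
\end{proof}

We now fix $D$, $\gamma$ and $\tau$. Note that $D$ contains every point of
$\Om$ sufficiently close to $x_0$. On vector-valued functions, $P$ acts
componentwise.

\begin{proposition}[sideways energy estimate]\label{key}
Let $H\in\HH$, $p\in L^\infty(D)$, $m\ge1$ and $N\ge0$. If
$w\in(C^1(\ol D\times[0,T]))^m$ satisfies
\begin{equation}\label{hyp}
\|Pw(x,\cdot)\|_{L^2(0,T)}\le N|w(x,0)|\quad\text{for almost all }x\in D,
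\end{equation}
then, with $s=nM+2\|p\|_{L^\infty(D)}+2N^2$,
\[
\|w(\cdot,0)\|_{L^2(D)}^2\le2Me^{sT}\|w\|_{L^2(\gamma\times(0,T))}^2 .
\]
\end{proposition}

\begin{proof}[Proof]
The function $E(x)=\int_0^{\tau(x)}|w(x,t)|^2dt$ is nonnegative, belongs to
$C^1(\ol D)$ and vanishes on $\pa D\setminus\gamma$. We differentiate it along
$H$. Since $(H\cdot\nabla\tau)\ge1$ and
$|w(x,\tau(x))|^2=|w(x,0)|^2+\int_0^{\tau(x)}\pa_t|w|^2dt$, we get
\begin{align*}
(H\cdot\nabla E)
&=(H\cdot\nabla\tau)\,|w(x,\tau(x))|^2
  +\int_0^{\tau(x)}(H\cdot\nabla|w|^2)\,dt\\
&\ge|w(x,0)|^2+\int_0^{\tau(x)}\bigl(\pa_t|w|^2+(H\cdot\nabla|w|^2)\bigr)\,dt\\
&=|w(x,0)|^2-2pE+2\int_0^{\tau(x)}(w\cdot Pw)\,dt .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{hyp}, the modulus of the last
term is at most
\[
2N|w(x,0)|\,E^{1/2}\le\tfrac12|w(x,0)|^2+2N^2E .
\]
Therefore, almost everywhere in $D$,
\begin{equation}\label{point}
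\begin{aligned}
\dv(e^{s\tau}EH)
&=e^{s\tau}\bigl\{(H\cdot\nabla E)+(s(H\cdot\nabla\tau)+\dv H)E\bigr\}\\
&\ge e^{s\tau}\bigl\{\tfrac12|w(x,0)|^2+(s-nM-2p-2N^2)E\bigr\}\\
&\ge\tfrac12|w(x,0)|^2 .
\end{aligned}
\end{equation}
The divergence theorem in $D$ now gives
\[
\frac12\int_D|w(x,0)|^2dx\le\int_\gamma e^{s\tau}E\,(H\cdot\nu)\,dS
\le Me^{sT}\int_\gamma\int_0^T|w|^2\,dt\,dS .\qedhere
\]
\end{proof}

\section{Proof of Theorem 1}

Only \eqref{hyp} remains to be checked.

\medskip\noindent
{\bf First Step: Differentiation in time.}
Let $u$ solve \eqref{eq}--\eqref{init} and put $z=\pa_tu$. Since $z$ is of
class $C^1$ and $u(x,t)=a(x)+\int_0^tz(x,r)\,dr$, we have
$\pa_t\nabla u=\nabla z$. Differentiating \eqref{eq} in $t$, and evaluating
\eqref{eq} at $t=0$, we obtain
\begin{equation}\label{z}
Pz=0,\qquad z(\cdot,0)=-(H\cdot\nabla a)-pa .
\end{equation}
Now let $P$ have the coefficients $H_1$ and $p$, and set
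\[
F=H_2-H_1,\qquad w_k=\pa_tu(H_1,a_k)-\pa_tu(H_2,a_k),\qquad
w=(w_1,\dots,w_n).
\]
Subtracting \eqref{z} for $H_2$ from \eqref{z} for $H_1$ gives
\begin{equation}\label{w}
Pw_k=(F\cdot\pa_t\nabla u(H_2,a_k)),\qquad w_k(\cdot,0)=(F\cdot\nabla a_k).
\end{equation}

\medskip\noindent
{\bf Second Step: Use of the energy estimate.}
By \eqref{det} and compactness, there is $\kappa>0$ such that
$\sum_k(\xi\cdot\nabla a_k(x))^2\ge\kappa^2|\xi|^2$ for all $\xi\in\R^n$ and
$x\in\ol\Om$. Hence \eqref{w} and \eqref{apriori} yield
\[
\kappa|F(x)|\le|w(x,0)|,\qquad
\|Pw(x,\cdot)\|_{L^2(0,T)}\le\sqrt n\,M_0|F(x)|,\qquad x\in D.
\]
So \eqref{hyp} holds with $N=\sqrt n\,M_0/\kappa$. Proposition \ref{key} and
$\gamma\subset\Gamma$ give
\[
\kappa^2\|F\|_{L^2(D)}^2\le\|w(\cdot,0)\|_{L^2(D)}^2
\le2Me^{sT}\sum_{k=1}^n\|w_k\|_{L^2(\Gamma\times(0,T))}^2 .
\]
This proves \eqref{lip}, with
\[
C=\frac{\sqrt{2M}}{\kappa}
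\exp\Bigl\{T\Bigl(\frac{nM}2+\|p\|_{L^\infty(\Om)}
+\frac{nM_0^2}{\kappa^2}\Bigr)\Bigr\}.
\]
The domain $D$ came from Lemma \ref{lens}, which involves only $\Om,\Gamma,T$
and $\HH$. \qed

\section{Proof of Theorem 2}

For $p\in L^\infty(\Om)$, the left-hand side of \eqref{eq} is continuous in
$t$. So for almost every $x$, equation \eqref{eq} holds for all $t\in[0,T]$,
and \eqref{z} is valid at such $x$. Let $P$ have the coefficients $H$ and
$p_1$, and set $f=p_2-p_1$ and $w=\pa_tu(p_1,a)-\pa_tu(p_2,a)$. Subtraction
gives
\[
Pw=f\,\pa_tu(p_2,a),\qquad w(\cdot,0)=fa .
\]
With $\kappa=\min_{\ol\Om}|a|>0$, we have $\kappa|f|\le|w(\cdot,0)|$ almost
everywhere, and \eqref{hyp} holds with $N=M_0/\kappa$. Proposition \ref{key}
yields
\[
\kappa^2\|f\|_{L^2(D)}^2\le2Me^{sT}\|w\|_{L^2(\Gamma\times(0,T))}^2,
\]
where $s\le(n+2)M+2M_0^2/\kappa^2$. This is the assertion. \qed

\section{Closing remarks}

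The two remarks below are not needed for Theorems \ref{thmH} and \ref{thmp}.

\medskip\noindent
{\bf \S 5.1. Recovery of the solution.}
A translation in time extends the estimate from $t=0$ to a time interval.
Compare the H\"older estimate in \cite[Proposition 2]{CFGY}.

\begin{proposition}\label{sol}
Let $D$ be given by Lemma \ref{lens} with $T/2$ in place of $T$. Under the
hypotheses of Proposition \ref{key},
\[
\|w(\cdot,t_0)\|_{L^2(D)}\le C\|w\|_{L^2(\gamma\times(0,T))},
\quad 0\le t_0\le T/2,
\]
where $C$ depends only on $n,T,M,N$ and $\|p\|_{L^\infty(D)}$.
\end{proposition}

\begin{proof}[Proof]
Put $W(x,t)=(w(x,t),w(x,t+t_0))$ for $0\le t\le T/2$. The coefficients of $P$
do not depend on $t$, so \eqref{hyp} gives
\[
\|PW(x,\cdot)\|_{L^2(0,T/2)}\le\sqrt2N|w(x,0)|\le\sqrt2N|W(x,0)| .
\]
Apply Proposition \ref{key} to $W$ on the time interval $(0,T/2)$, and use
$|w(x,t_0)|\le|W(x,0)|$.
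\end{proof}

In Sections 3 and 4, the difference of the solutions is $\int_0^tw(x,r)\,dr$.
For this choice of $D$, the same data therefore determine the solutions in
$D\times(0,T/2)$ with Lipschitz stability.

\medskip\noindent
{\bf \S 5.2. Stability in the whole domain.}
The derivation of \eqref{point} uses \eqref{tau}, but not the shape of $D$ or
the boundary values of $\tau$. Let $\|H\|_{(C^1(\ol\Om))^n}\le M$ and
$p\in L^\infty(\Om)$. Following \cite{GY}, suppose that some
$\psi\in C^1(\ol\Om)$ satisfies
\[
\mu:=\min_{\ol\Om}(H\cdot\nabla\psi)>0,\qquad
\mu T\ge\max_{\ol\Om}\psi-\min_{\ol\Om}\psi .
\]
Then $\tau=(\psi-\min\psi)/\mu$ satisfies \eqref{tau} on $\ol\Om$ for this
$H$. Let $w\in(C^1(\ol\Om\times[0,T]))^m$ satisfy \eqref{hyp} in $\Om$, and
integrate \eqref{point} with $D=\Om$. Since $E\ge0$, only
$\pa\Om_+=\{x\in\pa\Om;\ (H\cdot\nu)>0\}$ contributes positively to the
boundary integral. Hence
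\[
\int_\Om|w(x,0)|^2dx\le2e^{sT}\int_0^T\!\!\int_{\pa\Om_+}
(H\cdot\nu)|w|^2\,dS\,dt .
\]
This applies to $w=\pa_ty$ if $y,\pa_ty\in C^1(\ol\Om\times[0,T])$ and
\[
Py=R(x,t)f(x),\qquad y(\cdot,0)=0,
\]
where $R\in H^1(0,T;L^\infty(\Om))$ and $|R(\cdot,0)|\ge\kappa>0$. Indeed,
$Pw=f\,\pa_tR$ and $w(\cdot,0)=fR(\cdot,0)$. For such solutions, the H\"older
estimate of $f$ by outflow data in \cite[Theorem 1(i)]{GY} thus holds with
exponent $1$, and without an a priori bound on $\pa_ty$.

\begin{thebibliography}{99}

\bibitem{BK}
A. L. Bukhgeim and M. V. Klibanov,
Global uniqueness of a class of multidimensional inverse problems,
Soviet Math. Dokl. {\bf 24} (1981), 244--247.

\bibitem{CFGY}
P. Cannarsa, G. Floridia, F. G\"olgeleyen and M. Yamamoto,
Inverse coefficient problems for a transport equation by local Carleman
estimate, Inverse Problems {\bf 35} (2019), 105013.
Statements are numbered as in arXiv:1902.06355.

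\bibitem{CFY}
P. Cannarsa, G. Floridia and M. Yamamoto,
Carleman estimate with piecewise weight and applications to inverse problems
for first-order transport equations, arXiv:2507.17675.

\bibitem{FT1}
G. Floridia and H. Takase,
Inverse problems for first-order hyperbolic equations with time-dependent
coefficients, J. Differential Equations {\bf 305} (2021), 45--71.

\bibitem{FT2}
G. Floridia and H. Takase,
Local H\"older stabilities for inverse problems of first-order hyperbolic
equations, arXiv:2207.10344.

\bibitem{FTY}
G. Floridia, H. Takase and M. Yamamoto,
A Carleman estimate and an energy method for a first-order symmetric
hyperbolic system, arXiv:2110.12465.

\bibitem{GY}
F. G\"olgeleyen and M. Yamamoto,
Stability for some inverse problems for transport equations,
SIAM J. Math. Anal. {\bf 48} (2016), 2319--2344.
Statements are numbered as in arXiv:1508.07549.

\bibitem{HIY}
X. Huang, O. Yu. Imanuvilov and M. Yamamoto,
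Stability for inverse source problems by Carleman estimates,
Inverse Problems {\bf 36} (2020), 125006.

\bibitem{IY}
O. Yu. Imanuvilov and M. Yamamoto,
Global Lipschitz stability in an inverse hyperbolic problem by interior
observations, Inverse Problems {\bf 17} (2001), 717--728.

\bibitem{RS}
Rakesh and P. Sacks,
Uniqueness for a hyperbolic inverse problem with angular control on the
coefficients, arXiv:1012.3673.

\bibitem{Sy}
W. W. Symes,
On the relation between coefficient and boundary values for solutions of
Webster's horn equation, SIAM J. Math. Anal. {\bf 17} (1986), 1400--1420.

\end{thebibliography}

\end{document}
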